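# Gravitational Waves from the Parity-Symmetric Left-Right Model with Minimal Higgs Sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** The left-right model with two Higgs doublets and a universal seesaw has been found to give observable gravitational waves only for $g_R\gtrsim1$, which is incompatible with parity. With parity and no additional fields, a strong first-order transition has so far required $v_R>2\times10^8$ GeV. We show that the same model, with no new field and with all dimensionless couplings parity symmetric, can undergo a strongly supercooled transition at $v_R=10^5$ GeV. A soft, non-Hermitian mass term decouples the mirror top quark, so that $SU(2)_R$ is broken radiatively. From analytic bounds on the bounce of the one-loop, daisy-improved potential we obtain $\alpha>90$ and $180\le\beta/H_\star\le2500$. The signal is detectable by BBO and DECIGO, with signal-to-noise ratios above $2700$ and $200$.

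## 1 Introduction

Left-right symmetric theories [2] extend the Standard Model (SM) gauge group to $SU(3)_C\otimes SU(2)_L\otimes SU(2)_R\otimes U(1)_{B-L}$, so that parity can be a symmetry at short distances. The smallest Higgs sector has one doublet for each $SU(2)$, and fermion masses then come from a universal seesaw with vector-like singlets [3]. In the version of Babu and Mohapatra [4], parity is respected by all dimensionless couplings. It is broken only softly, by the scalar masses and by the singlet mass matrices, and the strong CP phase vanishes at tree level. This is what we mean by the parity-symmetric model.

Gráf, Jana, Kaladharan and Saad [1] computed the gravitational wave signal of $SU(2)_R$ breaking with this field content. Their scan found detectable signals for $g_R\gtrsim1$, and they concluded that the parity-symmetric case gives no strong first-order transition. Harigaya and Wang [5] studied that case with Hermitian singlet masses. With the minimal field content they found a strong transition only for $v_R>2\times10^8$ GeV, whose signal would lie far above the band of space-based detectors. To lower the scale they added fermions or singlet scalars. Other studies also enlarge the scalar sector, by a parity-odd singlet [6] or by bidoublets and triplets [7].

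The difficulty has two causes. First, parity equates the right-handed quartic coupling with the left-handed one, which at low $v_R$ is too large for a first-order transition. Second, it gives the right-handed doublet a Yukawa coupling of the size of the top's, whose loops outweigh those of the gauge bosons.

In this work we show that one soft mass term removes both. It makes the mirror top very heavy and leaves the top light. Below that mass the two quartic couplings run in opposite directions: the left-handed one grows to its SM value, while the right-handed one falls through zero. The gauge couplings remain equal. To our knowledge this is the first case of a transition detectable from space in the parity-symmetric model with minimal field content. It removes the condition $g_R\gtrsim1$ of Ref. [1], and it lowers the scale of Ref. [5] by a factor of 2000.

Several ingredients are known. Parity and $SU(2)_R$ were broken at different scales in Ref. [8], using an additional scalar. The smallness of the SM quartic coupling at high energy was tied to parity in Ref. [9], where that energy is $v_R$ itself. Radiative left-right breaking with a bidoublet was studied in Ref. [10], and singular singlet mass matrices were used in Ref. [11]. Supercooling ended by a small tachyonic mass was analysed in Ref. [12] with a fitted bounce action. Here we use inequalities in place of fits or scans, so every number can be checked by hand.

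Section 2 defines the model, constructs its effective potential and finds the scale at which parity is restored. Section 3 bounds the parameters of the transition, and Section 4 derives the signal. Section 5 discusses colliders, and Section 6 concludes.

## 2 The Model

### 2.1 Scalar sector

The scalars are $\chi_L\sim(1,2,1,+1)$ and $\chi_R\sim(1,1,2,+1)$. In the conventions of Ref. [1],

$$V=-\mu_L^2|\chi_L|^2-\mu_R^2|\chi_R|^2+\frac{\lambda_L}{2}|\chi_L|^4+\frac{\lambda_R}{2}|\chi_R|^4+\lambda|\chi_L|^2|\chi_R|^2 . \tag{1}$$

Parity imposes $\lambda_L=\lambda_R$ in the full theory. Soft terms do not enter the $\overline{\rm MS}$ running of dimensionless couplings, so this relation holds at all scales above the heaviest mass.

We write $\chi_R^0=r/\sqrt2$ and take $\langle r\rangle=v_R=10^5$ GeV. As in Ref. [1], we choose $\lambda$ so that the two neutral Higgs bosons $h$ and $H$ do not mix. Then $\lambda_L(v_R)=2\lambda_{\rm SM}(v_R)$, where $\lambda_{\rm SM}$ is the coefficient of $|\chi_L|^4$ in the SM.

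### 2.2 Gauge sector

Parity gives $g_L=g_R\equiv g$, and the Abelian coupling follows from $g_Y^{-2}=g^{-2}+g_B^{-2}$. The SM parameters at $10^5$ GeV are [13]

$$g_3=0.8711,\quad g=0.6164,\quad g_Y=0.3722,\quad y_t=0.7115,\quad \lambda_{\rm SM}=0.04993,\quad \frac{m_u}{m_t}=6.9\times10^{-6}. \tag{2}$$

Hence $g^2=0.380$ and $g_B^2=0.218$. The heavy gauge bosons have $M_{W_R}^2=a_Wr^2$ and $M_{Z_R}^2=a_Zr^2$, with

$$a_W=\frac{g^2}{4}=0.0950,\qquad a_Z=\frac{g^2+g_B^2}{4}=0.1495 . \tag{3}$$

### 2.3 Fermion sector

There are three families of doublets $Q_{L,R}$, $L_{L,R}$ and of vector-like singlets $U,D,E,N$. Parity exchanges the labels $L$ and $R$, so one Yukawa matrix serves both sides:

$$-\mathcal L\supset \overline Q_LY_U\widetilde\chi_LU_R+\overline Q_RY_U\widetilde\chi_RU_L+\overline U_LM_UU_R+{\rm h.c.}, \tag{4}$$

and likewise in the other sectors. A non-Hermitian $M_U$ breaks parity softly [4]. We take

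$$Y_U=\begin{pmatrix}Y_1&0&0\\0&Y_2&0\\0&0&Y_3\end{pmatrix},\qquad M_U=\begin{pmatrix}0&0&0\\0&M_1&0\\M_0&0&0\end{pmatrix},\qquad M_0\gg M_1=v_R , \tag{5}$$

with real entries. The $6\times6$ mass matrix splits into four blocks.

- The pair $(u_{L3},U_{R3})$ is the top quark, with $m_t=Y_3v_L/\sqrt2$.
- The pair $(U_{L1},u_{R1})$ is a new quark $F$, with $m_F=Y_1v_R/\sqrt2$.
- The second family is an ordinary seesaw, with $m_c=Y_2^2v_Lv_R/(2M_1)$.
- The remaining fields have the mass term

$$\begin{pmatrix}\overline u_{L1}&\overline U_{L3}\end{pmatrix}\begin{pmatrix}0&Y_1v_L/\sqrt2\\ Y_3v_R/\sqrt2&M_0\end{pmatrix}\begin{pmatrix}u_{R3}\\U_{R1}\end{pmatrix}. \tag{6}$$

The last block contains a quark of mass $M_0$ and the up quark, with $m_u=Y_1Y_3v_Lv_R/(2M_0)$. At tree level, therefore,

$$m_F=\frac{m_u}{m_t}\,M_0 . \tag{7}$$

The large coupling $Y_3$ connects $\chi_R$ only to $U_{L3}$, which decouples at $M_0$. It connects $\chi_L$ to $U_{R3}$, which stays light. Thus below $M_0$ only $\chi_L$ has a large Yukawa coupling.

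In the other charged sectors we take $M_D=M_E=M_1\mathbb 1$ and $Y_D=V_{\rm CKM}\,{\rm diag}(Y_d,Y_s,Y_b)$. This gives the observed masses and mixings for $Y_f^2\simeq\sqrt2\,y_f\le0.016$, where $y_f$ are the SM Yukawa couplings. The neutrino Yukawa couplings are also taken small and play no role.

For arbitrary singlet masses, the product of the two $6\times6$ quark determinants is $(v_Lv_R/2)^6|\det Y_U\det Y_D|^2$. Hence $\bar\theta=0$ at tree level, and the one-loop correction also vanishes [4]. Higher-loop corrections are large for generic non-Hermitian masses [14]. Here they must involve off-diagonal elements of the small matrix $Y_D$, since all other quark parameters are real. We have not computed them.

### 2.4 Effective potential

We use the one-loop, daisy-improved potential in Landau gauge [15], with couplings evaluated at $v_R$, as in Ref. [1]. We will find $\lambda_R=O(g^4/16\pi^2)$, so scalar loops are of higher order and are dropped [16]. The fermions of mass $M_1$ and $M_0$ are Boltzmann suppressed. They renormalize $\mu_R^2$ and $\lambda_R$, and otherwise contribute less than $10^{-8}v_R^4$.

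This leaves $W_R$, $Z_R$ and $F$. We write $m_F^2=a_Fr^2$ and assume

$$a_F\le a_W/4,\qquad\text{that is,}\qquad m_F\le15.4\ {\rm TeV}. \tag{8}$$

This assumption is checked in Section 2.5.

Trading $\lambda_R$ for the position of the minimum, the zero-temperature potential is

$$V_0=-\frac{\mu_R^2}{2}r^2+\frac{\mu_R^2}{4v_R^2}r^4+Br^4\Big(\ln\frac{r^2}{v_R^2}-\frac12\Big),\qquad B=\frac{6a_W^2+3a_Z^2-12a_F^2}{64\pi^2}. \tag{9}$$

A mirror top with $a_F=y_t^2/2$ would make $B$ negative, whereas Eq. (8) makes it positive. The scalar mass and the vacuum energy difference are

$$M_H^2=8Bv_R^2+2\mu_R^2,\qquad \Delta V_0=\tfrac12Bv_R^4+\tfrac14\mu_R^2v_R^2 . \tag{10}$$

The corresponding $\overline{\rm MS}$ coupling is

$$\lambda_R(v_R)=\frac{2\mu_R^2}{v_R^2}+\frac{6a_W^2(\frac13-\ln a_W)+3a_Z^2(\frac13-\ln a_Z)-12a_F^2(1-\ln a_F)}{8\pi^2}\simeq0.0037 . \tag{11}$$

The terms in $\mu_R^2$ and $a_F$ change this value by at most about $0.0004$ in the range we use.

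The $Z_R$ loop also gives $\chi_L$ a mass that depends on $r$. With zero Higgs mixing it is

$$m_L^2(r)=-\frac{M_h^2}{2}+\frac{3g_B^4}{256\pi^2}\Big(v_R^2-r^2+r^2\ln\frac{r^2}{v_R^2}\Big). \tag{12}$$

For $r\ll v_R$ this equals $(0.75\ {\rm TeV})^2$. Hence $\chi_L=0$ on the critical bubble, and a one-field analysis suffices.

At finite temperature we use the exact Matsubara series for the thermal functions. Up to constants, a bosonic and a fermionic degree of freedom with $s=M^2/T^2$ contribute to $V/T^4$, respectively,

$$\frac{s}{24}-\frac{s^{3/2}}{12\pi}-\frac{s^2}{64\pi^2}\ln\frac{s}{k_b}+\sum_{n\ge1}w(s,2n\pi),\qquad \frac{s}{48}+\frac{s^2}{64\pi^2}\ln\frac{s}{k_f}-\sum_{n\ge1}w\big(s,(2n-1)\pi\big).$$

Here $\ln k_b=5.408$, $\ln k_f=2.635$, and

$$w(s,\omega)=-\frac1{6\pi}\Big[(\omega^2+s)^{3/2}-\omega^3-\frac32\omega s-\frac{3s^2}{8\omega}\Big]. \tag{13}$$

Daisy resummation adds the Debye masses in the cubic terms of the longitudinal modes. In units of $T^2$, and counting both doublets as light, they are $\Pi_W=\frac{11}{6}g^2$ and $\Pi_B=\frac{13}{9}g_B^2$.

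With $\varphi=r/T$ and $\mathcal V=[V(r,T)-V(0,T)]/T^4$, the logarithms of $r$ cancel. Without any high-temperature truncation,

$$\mathcal V=\tfrac12m^2\varphi^2-\kappa\varphi^3-q\varphi^4+\mathcal D(\varphi)+\mathcal R(\varphi). \tag{14}$$

Here $\mathcal R$ collects the sums over $w$, and $\mathcal D$ is the longitudinal term with its quadratic part removed. The temperature appears only in

$$m^2=cz,\qquad z\equiv1-\frac{T_0^2}{T^2},\qquad T_0^2\equiv\frac{\mu_R^2}{c},\qquad q=B\ln\frac{T_1^2}{T^2}. \tag{15}$$

The constants are

$$c=\frac{3g^2+g_B^2}{16}+\frac{a_F}{2}-\frac{3g^2\sqrt{\Pi_W}+g_B^2\sqrt{\Pi_B}}{16\pi},\qquad \kappa=\frac{2a_W^{3/2}+a_Z^{3/2}}{6\pi}=6.17\times10^{-3},$$

$$B\ln\frac{T_1^2}{v_R^2}=\frac B2-\frac{\mu_R^2}{4v_R^2}+\frac{1}{64\pi^2}\Big[6a_W^2\ln\frac{a_W}{k_b}+3a_Z^2\ln\frac{a_Z}{k_b}-12a_F^2\ln\frac{a_F}{k_f}\Big].$$

We take the soft mass $\mu_R$ between about 25 and 250 GeV. More precisely,

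$$10^{-3}\le T_0/v_R\le10^{-2}. \tag{16}$$

Equations (8) and (16) then give

$$1.81\le10^4B\le1.92,\qquad 0.0635\le c\le0.0754,\qquad 0.0288\le T_1/v_R\le0.0301 . \tag{17}$$

The two non-polynomial terms obey, for all $\varphi\ge0$,

$$-\delta\varphi^4\le\mathcal D\le0,\qquad 4\mathcal D\le\varphi\mathcal D'\le3\mathcal D, \tag{18}$$

$$0\le\mathcal R\le\epsilon\varphi^6,\qquad 4\mathcal R\le\varphi\mathcal R'\le6\epsilon\varphi^6, \tag{19}$$

where

$$\delta=\frac1{32\pi}\Big(\frac{2a_W^2}{\sqrt{\Pi_W}}+\frac{a_Z^2}{\sqrt{\Pi_B}}\Big)=6.1\times10^{-4},\qquad \epsilon=\frac{\zeta(3)(6a_W^3+3a_Z^3)}{768\pi^4}=2.44\times10^{-7}.$$

To prove Eq. (18), note that the field-dependent neutral mass matrix has rank one. Therefore

$$\mathcal D=\frac12\sum_{j=\pm,0}\int\frac{d^3p}{(2\pi)^3}\big[\ln(1+s_j)-s_j\big],\qquad s_\pm=\frac{g^2\varphi^2/4}{p^2+\Pi_W},\qquad s_0=s_++\frac{g_B^2\varphi^2/4}{p^2+\Pi_B}.$$

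The function $[\ln(1+s)-s]/s^2=-\int_0^1y\,dy/(1+ys)$ increases from $-\frac12$ to $0$. Together with $\Pi_B<\Pi_W$, this gives the first pair of inequalities. It also shows that $\mathcal D/\varphi^4$ increases. After the substitution $p=\varphi k$, each $s_j$ increases with $\varphi$ at fixed $k$, so $\mathcal D/\varphi^3$ decreases. These two monotonicity statements are the second pair.

To prove Eq. (19), regard $\mathcal R$ as a function of $x=\varphi^2$. It vanishes at $x=0$ together with its first two derivatives, and $\partial_s^3w=(\omega^2+s)^{-3/2}/(16\pi)$. Since $2n-1\ge n$ and $4a_F\le a_W$,

$$\frac{12a_F^3}{[(2n-1)^2\pi^2+a_Fx]^{3/2}}\le\frac{\frac32(4a_F)^3}{[4n^2\pi^2+4a_Fx]^{3/2}}\le\frac{\frac32a_W^3}{[4n^2\pi^2+a_Wx]^{3/2}} .$$

Each fermionic term in $\partial_x^3\mathcal R$ is thus outweighed by the corresponding $W_R$ term, whose coefficient is $6a_W^3$. Hence $0\le\partial_x^3\mathcal R\le6\epsilon$. Integration gives the bounds on $\mathcal R$ and $\varphi\mathcal R'$, and shows that $\mathcal R/x^2$ increases, which is the remaining inequality.

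### 2.5 Restoration of parity

At $v_R$ we need $\lambda_L=0.0999$ and $\lambda_R=0.0037$. We now show that these values descend from a parity-symmetric theory.

Let $t=\ln(\Lambda/v_R)$, where $\Lambda$ is the renormalization scale. Between $v_R$ and $M_0$, all fields except $U_{L3}$ and $U_{R1}$ are active. These two are singlets of both $SU(2)$ groups, so $g_L=g_R$ is preserved at one loop. The gauge couplings run as

$$g_i^{-2}(t)=g_i^{-2}(0)-\frac{b_it}{8\pi^2},\qquad (b_3,b_2,b_B)=\Big(-\frac{11}{3},-\frac{19}{6},\frac{107}{9}\Big). \tag{20}$$

We drop the small Yukawa couplings, and also the portal coupling, which is of loop size and enters both quartic equations equally. Then

$$\begin{aligned}16\pi^2\frac{d\ln Y_3^2}{dt}&=9Y_3^2-16g_3^2-\tfrac92g^2-\tfrac{17}{6}g_B^2,\\ 16\pi^2\frac{d\lambda_R}{dt}&=P(\lambda_R),\\ 16\pi^2\frac{d\lambda_L}{dt}&=P(\lambda_L)+12Y_3^2\lambda_L-12Y_3^4,\end{aligned} \tag{21}$$

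where $P(x)=12x^2-3(3g^2+g_B^2)x+\frac34[2g^4+(g^2+g_B^2)^2]$.

The right-hand sides vary slowly, roughly as $e^{-0.12t}$ at the fastest, so three nodes suffice for percent accuracy. Table 1 solves the Simpson collocation equations

$$X(4.5)-X(0)=\tfrac38\big[5\dot X(0)+8\dot X(4.5)-\dot X(9)\big],\qquad X(9)-X(0)=\tfrac32\big[\dot X(0)+4\dot X(4.5)+\dot X(9)\big]$$

for $X=\ln Y_3^2,\lambda_L,\lambda_R$, as can be verified by substitution.

| $t$ | $g_3^2$ | $g^2$ | $g_B^2$ | $Y_3^2$ | $\lambda_L$ | $\lambda_R$ | $16\pi^2\,d\ln Y_3^2/dt$ | $16\pi^2\dot\lambda_L$ | $16\pi^2\dot\lambda_R$ |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 0.759 | 0.380 | 0.218 | 0.506 | 0.0999 | 0.0037 | −9.91 | −2.27 | 0.470 |
| 4.5 | 0.655 | 0.356 | 0.256 | 0.385 | 0.0506 | 0.0162 | −9.34 | −1.24 | 0.409 |
| 9 | 0.576 | 0.334 | 0.309 | 0.297 | 0.0255 | 0.0273 | −8.93 | −0.58 | 0.380 |

*Table 1: One-loop running above $v_R=10^5$ GeV.*

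The quartic couplings meet at $t=8.7$. Placing the heavy quark there completes the theory to one with exactly parity-symmetric dimensionless couplings:

$$M_0\simeq6\times10^8\ {\rm GeV}. \tag{22}$$

Read from high to low energy, the small value of $\lambda_R$ is not a separate adjustment. The scale $v_R$ arises by dimensional transmutation, where $\lambda_R$ runs through zero.

Equation (7) holds at $M_0$. The ratio $m_u/m_t$ is unaffected by QCD running, while $m_F$ grows by the factor $[g_3^2(v_R)/g_3^2(M_0)]^{12/11}=1.34$. Thus

$$m_F\simeq6\ {\rm TeV},\qquad Y_1\simeq0.08, \tag{23}$$

which satisfies Eq. (8).

The existence of the crossing is robust, because $d(\lambda_L-\lambda_R)/dt\simeq-0.006$ there and stays negative beyond it. Its position is less certain. The errors on $m_t$ and $\alpha_s$ shift $\lambda_L$ near $M_0$ by about $\pm0.008$ [13], and hence $M_0$ and $m_F$ by a factor of about four.

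An upward shift need not violate Eq. (8). One may replace $U_{R1}$ in the heavy mass term by $\cos\theta\,U_{R1}+\sin\theta\,U_{R3}$. Then $y_t\simeq Y_3\cos\theta$, and the running below $M_0$ is unchanged. The determinant of the mass matrix shows that Eq. (7) acquires a factor $\cos^2\theta$.

## 3 Phase Transition Analysis

Bubbles nucleate at the rate $\Gamma\simeq T^4(S/2\pi)^{3/2}e^{-S}$ per unit volume, where $S=S_3/T$ [17]. We measure lengths in units of $1/T$ and define

$$\mathcal K=\int d^3x\,(\nabla\varphi)^2,\qquad \mathcal U=\int d^3x\,\mathcal V(\varphi).$$

By the theorem of Coleman, Glaser and Martin [18], the bounce of least action is spherical and monotonic, and

$$S=\inf_{\varphi:\ \mathcal U<0}\ \frac{\mathcal K^{3/2}}{3\sqrt{-6\,\mathcal U}} . \tag{24}$$

Raising the potential therefore raises $S$. In particular, Eq. (15) shows that $S$ increases with $T$. Bounds on bounce actions have been derived before [19]. Here we also need to bound the temperature derivative.

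We work in the interval $T_0<T\le\sqrt2\,T_0$, that is, $0<z\le\frac12$. There, Eqs. (15)–(17) give

$$1.42B\le q\le1.31\times10^{-3},\qquad 4(q+\delta)\le7.7\times10^{-3}. \tag{25}$$

**Upper bound on the action.** Take the trial profile $\varphi=\bar\varphi\,(1+\rho)e^{-\rho}$, where $\rho$ is the radius and $\frac{184}{243}\kappa\bar\varphi=\frac76m^2$. Then $\bar\varphi=1.541\,m^2/\kappa<9.5$, so $\epsilon\bar\varphi^2<q$. By Eqs. (18) and (19), $\mathcal V\le\frac12m^2\varphi^2-\kappa\varphi^3$ on this profile. Elementary integrals give

$$\mathcal K=3\pi\bar\varphi^2,\qquad \mathcal U\le4\pi\Big(\frac78m^2\bar\varphi^2-\frac{184}{243}\kappa\bar\varphi^3\Big)=-\frac{7\pi}{6}m^2\bar\varphi^2 .$$

Equation (24) yields

$$S\le4.89\,\frac{m^3}{\kappa^2}\le2660\,z^{3/2}. \tag{26}$$

**Lower bound on the action.** We use $\kappa\varphi^3\le\frac13m^2\varphi^2+\frac{3\kappa^2}{4m^2}\varphi^4$. With Eqs. (18) and (19), this gives for all $\varphi$

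$$\mathcal V\ge\frac12\,\frac{m^2}{3}\varphi^2-\frac14\Big[4(q+\delta)+\frac{3\kappa^2}{m^2}\Big]\varphi^4 .$$

The potential $\frac12\hat m^2\varphi^2-\frac14\hat\lambda\varphi^4$ has action $18.9\,\hat m/\hat\lambda$ [20]. Hence

$$S\ge\frac{10.9\,m}{4(q+\delta)+3\kappa^2/m^2},\qquad\text{so that}\qquad S\big|_{z=1/3}>120,\quad S\big|_{z=1/2}>170 . \tag{27}$$

**Field value at the centre.** A bounce with $S\le160$ has central value $\varphi_c<6$. Suppose instead that $\varphi_c\ge6$. On $[0,\varphi_c]$, Eqs. (18), (19) and (25) give

$$-\mathcal V'\le3\kappa\varphi_c^2+4(q+\delta)\varphi_c^3\le0.012\,\varphi_c^3 .$$

Integrating $\varphi''+2\varphi'/\rho=\mathcal V'$ gives $\varphi(\rho)\ge\varphi_c-0.002\,\varphi_c^3\rho^2$. Thus $\varphi\ge0.8\,\varphi_c$ at $\rho_1=10/\varphi_c$. The Cauchy–Schwarz inequality gives $\mathcal K\ge4\pi\rho_1\varphi(\rho_1)^2$. Since $S=\mathcal K/3$ on a bounce, we find $S\ge26.8\,\varphi_c>160$, a contradiction.

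**Duration.** The action is stationary at the bounce, so only the explicit temperature dependence in Eq. (15) contributes to its derivative. With $H_\star$ the Hubble rate,

$$\frac{\beta}{H_\star}=T\frac{dS}{dT}=\frac{2(1-z)}{z}\,\mathcal A+2B\int d^3x\,\varphi^4,\qquad \mathcal A\equiv\frac{m^2}{2}\int d^3x\,\varphi^2 . \tag{28}$$

Stationarity under rescaling of $x$ and of $\varphi$ gives $\mathcal K=3S$, $\int\mathcal V=-S/2$ and $\int\varphi\mathcal V'=-3S$. Therefore

$$\int d^3x\,(4\mathcal V-\varphi\mathcal V')=S,\qquad \int d^3x\,(3\mathcal V-\varphi\mathcal V')=\tfrac32S . \tag{29}$$

By Eqs. (18) and (19), the first integrand is at most $m^2\varphi^2$. Hence $\mathcal A\ge S/2$.

The second integrand is at least $\frac12m^2\varphi^2+(q-6\epsilon\varphi^2)\varphi^4$. For $\varphi<6$ we have $6\epsilon\varphi^2<5.3\times10^{-5}<q-B$. Hence $\mathcal A+B\int\varphi^4\le\frac32S$.

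We insert both results in Eq. (28) and use $(1-z)/z\ge1$. For $S\le160$ this gives

$$\frac{1-z}{z}\,S\ \le\ \frac{\beta}{H_\star}\ \le\ 3\,\frac{1-z}{z}\,S . \tag{30}$$

If $S\le120$, then Eqs. (26) and (27) imply $(S/2660)^{2/3}\le z<\frac13$. Consequently

$$2S\ \le\ \frac{\beta}{H_\star}\ \le\ 3S\Big[\Big(\frac{2660}{S}\Big)^{2/3}-1\Big]\ <\ 2500 . \tag{31}$$

**Percolation.** The vacuum energy is $\Delta V_0=(0.90\text{–}0.98)\times10^{-4}v_R^4$. It dominates the expansion in our temperature interval, so $H_\star=(2.25\text{–}2.4)\times10^{-11}$ GeV. For $T\ge\sqrt2\,T_0$ we have $S>170$ and $\Gamma/H_\star^4<10^{-14}$, so no bubbles form earlier.

For $\beta\gg H_\star$ and relativistic walls, the false-vacuum fraction is $\exp(-8\pi\Gamma/\beta^4)$ [21]. Percolation occurs at the temperature $T_p$ where $8\pi\Gamma/\beta^4=0.34$, that is,

$$S=4\ln\frac{T}{H_\star}-4\ln\frac{\beta}{H_\star}+\frac32\ln\frac{S}{2\pi}+4.3 . \tag{32}$$

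While $S$ falls from 120 to 80, we have $100\le T/{\rm GeV}\le1225$ and, by Eq. (31), $160\le\beta/H_\star\le2500$. The right-hand side of Eq. (32) then stays between 93 and 115. Percolation therefore happens at $93\le S\le115$, where $0.1<z<\frac13$. The barrier is still present, so the transition completes by bubble nucleation.

The strength is $\alpha\simeq30\Delta V_0/(\pi^2g_\star T_p^4)$, with $g_\star\le132.5$. Throughout the range defined by Eqs. (8) and (16) we conclude that

$$1.05\,T_0<T_p<1.23\,T_0,\qquad \alpha>90,\qquad 180\le\frac{\beta}{H_\star}\le2500 . \tag{33}$$

The order parameter is $v_R/T_p>80$. For comparison, the strongest benchmark of Ref. [1] has $\alpha=0.90$ and requires $g_R=1.33$.

## 4 Gravitational Wave Signatures

The leading friction on a fast wall is $(6a_W+3a_Z+6a_F)v_R^2T_p^2/24$ [22]. This is below $10^{-5}v_R^4$, an order of magnitude less than $\Delta V_0$, so the walls are ultrarelativistic.

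The scalar $H$ decays to gluons through an $F$ loop, with width of order $\alpha_s^2M_H^3/(72\pi^3v_R^2)\sim10^{-5}$ GeV. This far exceeds $H_\star$, so reheating is immediate. With $g_\star\simeq120$ it gives $T_{\rm reh}\simeq3.9$ TeV. At this temperature the thermal free energies of the two phases differ by less than $10^{-5}v_R^4$, so the symmetry is not restored.

For $\alpha\gg1$ we use the LISA Cosmology Working Group template for bubble collisions and relativistic fluid shells [23]:

$$\Omega_{\rm GW}h^2=\frac{16\,\Omega_ph^2}{\big[(f/f_p)^{0.6}+(f/f_p)^{-0.6}\big]^4}. \tag{34}$$

Its amplitude and peak frequency are

$$\Omega_ph^2=0.05\times1.64\times10^{-5}\Big(\frac{100}{g_\star}\Big)^{1/3}\Big(\frac{\alpha}{1+\alpha}\Big)^2\Big(\frac{H_\star}{\beta}\Big)^2\simeq7.5\times10^{-7}\Big(\frac{H_\star}{\beta}\Big)^2,$$

$$f_p=0.11\times1.65\times10^{-5}\,{\rm Hz}\,\Big(\frac{g_\star}{100}\Big)^{1/6}\frac{T_{\rm reh}}{100\ {\rm GeV}}\,\frac{\beta}{H_\star}\simeq7.4\times10^{-5}\,\frac{\beta}{H_\star}\ {\rm Hz}.$$

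By Eq. (33), the peak lies on a line running from $2.3\times10^{-11}$ at $0.013$ Hz to $1.2\times10^{-13}$ at $0.19$ Hz.

To bound the signal-to-noise ratio we keep only the band $0.2$–$0.4$ Hz, which lies above the white-dwarf foreground. The logarithm of Eq. (34) is concave in $\ln f$ and $\ln\beta$, so its minimum over this band and the range (33) is at a corner. Evaluating the corners gives

$$\Omega_{\rm GW}h^2\ge7\times10^{-14}. \tag{35}$$

As a check on the dependence on the template, we also use the sound-wave formula adopted in Ref. [1]. For our parameters it reads

$$\Omega_{\rm sw}h^2\simeq8\times10^{-6}\Big(\frac{H_\star}{\beta}\Big)^2y^3\Big(\frac{7}{4+3y^2}\Big)^{7/2},\qquad y=\frac{f}{7.7\times10^{-4}\,(\beta/H_\star)\ {\rm Hz}} .$$

The same corner argument gives $\Omega_{\rm sw}h^2\ge9\times10^{-15}$ in the band.

For the noise we use $\Omega_{\rm sens}=10\pi^2f^3S_h/(3H_0^2)$, with the single-interferometer spectra $S_h$ of Ref. [24]. In the band it is largest at $0.4$ Hz, where $S_h=5.4\times10^{-49}\,{\rm Hz}^{-1}$ for BBO and $7.3\times10^{-48}\,{\rm Hz}^{-1}$ for DECIGO. For an observation time $\tau=3$ years, the definition used in Ref. [1] gives

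$${\rm SNR}=\Big[\tau\int df\,\Big(\frac{\Omega_{\rm GW}}{\Omega_{\rm sens}}\Big)^2\Big]^{1/2}\ge4350\,\frac{\min\Omega_{\rm GW}}{\max\Omega_{\rm sens}} . \tag{36}$$

| Detector | $\max\Omega_{\rm sens}h^2$ | SNR, template (34) | SNR, sound-wave formula |
|---|---|---|---|
| BBO | $1.1\times10^{-13}$ | $>2700$ | $>350$ |
| DECIGO | $1.5\times10^{-12}$ | $>200$ | $>25$ |

*Table 2: Lower bounds valid throughout the range of Eqs. (8) and (16), with resolvable compact binaries assumed subtracted.*

All entries of Table 2 exceed the usual threshold of 10. The margin matters because one-loop nucleation rates have sizeable gauge and scale uncertainties [25]. For example, doubling the coefficient in Eq. (26) would raise the bound on $\beta/H_\star$ to about 4200 and lower Eq. (35) by only a factor of two. We do not claim a signal at LISA for this value of $v_R$.

## 5 Collider Implications

Since $g_R=g_L$ and $\mu_R\ll M_H$, the bosonic spectrum is fixed by $v_R$:

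$$M_{W_R}=31\ {\rm TeV},\qquad M_{Z_R}=1.25\,M_{W_R},\qquad M_H\simeq0.13\,M_{W_R}\simeq3.9\ {\rm TeV}. \tag{37}$$

The gauge bosons lie far above the collider and meson-mixing limits of a few TeV collected in Ref. [1]. At fixed $v_R$, the range (16) corresponds to an interval in $M_H$ only about half a percent wide, which a scan over $M_H$ can easily miss. This range is sufficient for a signal; we have not shown that it is necessary.

The most accessible new state is the charge-$2/3$ quark $F$. Its mass follows from $m_u/m_t$ and from the scale at which the quartic couplings meet, which places it in the multi-TeV range. It would be pair produced through QCD at a future hadron collider.

With the texture (5), $F$ does not mix with the light quarks at tree level, so the usual decays to $Wb$, $Zt$ and $ht$ are absent. Its $SU(2)_R$ partner is mostly $d_R$. It therefore decays through a virtual $W_R$ to a down quark and two further fermions, with width of order $m_F^5/(192\pi^3v_R^4)\sim10^{-5}$ GeV. The characteristic signature is a pair of prompt three-jet resonances.

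## 6 Summary and Conclusions

We have shown that parity does not prevent the minimal left-right model from producing observable gravitational waves. The soft mass term in Eq. (5) decouples the mirror top at $M_0\sim6\times10^8$ GeV. Equal quartic couplings at that scale then lead both to the measured Higgs mass and to radiative breaking of $SU(2)_R$ at $10^5$ GeV, with $g_R=g_L$. The same mass term generates the up-quark mass and predicts a new quark near 6 TeV, up to a factor of about four.

Over a decade in the soft mass $\mu_R$, the transition has $\alpha>90$ and $180\le\beta/H_\star\le2500$, and its signal is within reach of BBO and DECIGO. Earlier analyses of this field content needed either $g_R\gtrsim1$ [1] or $v_R>2\times10^8$ GeV [5] to obtain a strong transition.

The result has three limitations. First, the bounds on the bounce are exact for the one-loop, daisy-improved potential, but the potential and the running receive higher-order corrections. Second, the scalar masses $\mu_{L,R}^2$ are renormalized inputs, and their smallness relative to $M_0^2$ is not explained. Third, whether $\bar\theta$ remains below $10^{-10}$ beyond one loop for the texture (5) requires a separate calculation.

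## References

[1] L. Gráf, S. Jana, A. Kaladharan and S. Saad, arXiv:2112.12041.

[2] J. C. Pati and A. Salam, Phys. Rev. D 10 (1974) 275; R. N. Mohapatra and J. C. Pati, Phys. Rev. D 11 (1975) 566; G. Senjanović and R. N. Mohapatra, Phys. Rev. D 12 (1975) 1502.

[3] Z. G. Berezhiani, Phys. Lett. B 129 (1983) 99; A. Davidson and K. C. Wali, Phys. Rev. Lett. 59 (1987) 393.

[4] K. S. Babu and R. N. Mohapatra, Phys. Rev. D 41 (1990) 1286.

[5] K. Harigaya and I. R. Wang, arXiv:2210.16207.

[6] *Gravitational Wave Production and Baryogenesis in a Simple Left-Right Model*, arXiv:2505.04751.

[7] V. Brdar et al., arXiv:1909.02018; M. Li et al., arXiv:2012.13686; S. Karmakar and D. Ringe, arXiv:2309.12023; see also A. R. Shaikh et al., arXiv:2609.38431.

[8] D. Chang, R. N. Mohapatra and M. K. Parida, Phys. Rev. Lett. 52 (1984) 1072.

[9] L. J. Hall and K. Harigaya, arXiv:1803.08119.

[10] M. Holthausen, M. Lindner and M. A. Schmidt, arXiv:0911.0710.

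[11] Y. Koide and H. Fusaoka, Z. Phys. C 71 (1996) 459; K. S. Babu, B. Dutta and R. N. Mohapatra, arXiv:1811.04496.

[12] N. Levi, T. Opferkuch and D. Redigolo, arXiv:2212.08085.

[13] G.-y. Huang and S. Zhou, arXiv:2009.04851, Tables 2, 5 and 6.

[14] J. de Vries, P. Draper and H. H. Patel, arXiv:2109.01630. For recent work on radiative $\bar\theta$, see T. Banno, J. Hisano, T. Kitahara and N. Osamura, arXiv:2610.39697.

[15] L. Dolan and R. Jackiw, Phys. Rev. D 9 (1974) 3320; P. Arnold and O. Espinosa, Phys. Rev. D 47 (1993) 3546.

[16] S. Coleman and E. Weinberg, Phys. Rev. D 7 (1973) 1888.

[17] A. D. Linde, Phys. Lett. B 100 (1981) 37.

[18] S. Coleman, V. Glaser and A. Martin, Commun. Math. Phys. 58 (1978) 211.

[19] R. Sato and M. Takimoto, arXiv:1707.01099; A. R. Brown, arXiv:1711.07712.

[20] E. Brézin and G. Parisi, J. Stat. Phys. 19 (1978) 269.

[21] K. Enqvist, J. Ignatius, K. Kajantie and K. Rummukainen, Phys. Rev. D 45 (1992) 3415.

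[22] D. Bödeker and G. D. Moore, arXiv:0903.4099.

[23] C. Caprini et al., arXiv:2403.03723, Eqs. (2.2)–(2.7); M. Lewicki and V. Vaskonen, arXiv:2208.11697.

[24] K. Yagi and N. Seto, arXiv:1101.3940, Eqs. (5) and (6).

[25] D. Croon, O. Gould, P. Schicho, T. V. I. Tenkanen and G. White, arXiv:2009.10080.
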